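\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of equidistribution from the Chinese Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with a slightly better bound, of the theorem of
Kowalski and Soundararajan on the discrepancy of sets of residue classes
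assembled by the Chinese Remainder Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Hooley~\cite{hooley} proved that the fractions $a/q$, where $q$ runs over the
positive integers and $a$ over the roots modulo $q$ of a fixed irreducible
polynomial of degree at least two, are equidistributed modulo one. Kowalski
and Soundararajan~\cite{ks} discovered that the polynomial plays almost no
part in this. One may prescribe residue classes modulo prime powers nearly at
will, and the classes that they determine modulo $q$ will be well distributed
for most $q$. In this note we prove their theorem by a single application of
Selberg's sieve, in a form that takes a few lines to establish from scratch.

Fix $n\ge1$. For each prime power $\ell=p^v$ with $v\ge1$, choose an arbitrary,
possibly empty, set $A_\ell\subset(\Zz/\ell\Zz)^n$. Write $\ell\Vert q$ when
$\ell\mid q$ and $(\ell,q/\ell)=1$, and put
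$$
A_q=\{a\in(\Zz/q\Zz)^n:\ a\mods{\ell}\in A_\ell
\text{ for all prime powers }\ell\Vert q\},\qquad \rho(q)=|A_q|.
$$
Let $\cQ=\{q\ge1:\rho(q)\ge1\}$ and $\cQ(x)=\cQ\cap[1,x]$. As in~\cite{ks}, we
ask that $\cQ$ contain a positive proportion of the primes.

\begin{assumption}\label{ass}
For some $\alpha>0$ and $x_0\ge2$, the inequality
$\sum_{p\in\cQ(x)}\log p\ge\alpha x$ holds whenever $x\ge x_0$.
\end{assumption}

For $q\in\cQ$, let $\Delta_q$ be the probability measure on $(\Rr/\Zz)^n$ that
gives mass $1/\rho(q)$ to each point $a/q$ with $a\in A_q$. Its discrepancy is
$$
\disc(\Delta_q)=\sup_B|\Delta_q(B)-\vol(B)|,
$$
where $B$ runs over the products of $n$ closed arcs of $\Rr/\Zz$, the whole
circle being allowed as an arc. The result is easiest to state in dimension
one.

\begin{theorem}\label{thm1}
Let $n=1$. Under \textup{Assumption~\ref{ass}}, for all $x$ sufficiently large
in terms of $\alpha$ and $x_0$,
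$$
\frac1{|\cQ(x)|}\sum_{q\in\cQ(x)}\disc(\Delta_q)\le\frac C\alpha
\exp\Big(-\frac14\sum_{\substack{p\le x\\ \rho(p)\ge2}}\frac1p\Big),
$$
where $C$ is an absolute constant.
\end{theorem}

In higher dimensions, what matters is that $A_p$ should not cluster on a
hyperplane. For a prime $p\in\cQ$, let $\lambda(p)$ be the largest number of
points of $A_p$ on an affine hyperplane of $(\Zz/p\Zz)^n$, and define
$$
P=\sum_{p\in\cQ(x)}\Big(1-\frac{\lambda(p)}{\rho(p)}\Big)\frac1p,\qquad
R=\sum_{p\in\cQ(x)}\Big(1-\sqrt{\frac{\lambda(p)}{\rho(p)}}\,\Big)\frac1p.
$$

\begin{theorem}\label{thm2}
Under \textup{Assumption~\ref{ass}}, for all $x$ sufficiently large in terms of
$\alpha$ and $x_0$,
$$
\frac1{|\cQ(x)|}\sum_{q\in\cQ(x)}\disc(\Delta_q)
\ll\frac1\alpha(1+R)^{n+1}e^{-R}\ll\frac1\alpha e^{-P/3},
$$
where the implied constants depend only on $n$.
\end{theorem}

\begin{remark}
(1) The bound $\alpha^{-1}e^{-P/3}$ is the main theorem of Kowalski and
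Soundararajan~\cite[Th.~1.4]{ks}, and Theorem~\ref{thm1} is~\cite[Th.~1.2]{ks}
with $1/4$ in place of $1/6$. The gain is incidental, since a similar saving
is visible in the main term of their argument. Their variants for moduli with
a prescribed number of prime factors are not treated here.

(2) When $n=1$ we have $\lambda(p)=1$, so that
$R\ge(1-1/\sqrt2)\sum_{p\le x,\,\rho(p)\ge2}1/p$. As $1-1/\sqrt2>1/4$,
Theorem~\ref{thm1} follows from Theorem~\ref{thm2}.
\end{remark}

The proof in~\cite{ks}, which follows Hooley's plan, splits each modulus as
$q=rs$ with $s$ friable and $r$ free of small primes. For small $s$, it sieves
$r$ in progressions modulo $s$ and uses a second moment of Weyl sums to the
composite modulus $s$. For large $s$, it uses a bound for the number of
friable elements of $\cQ$.

We do not split the modulus. The Weyl sum modulo $q$ is bounded by a product
$\prod_p f_p(q)$, in which $f_p$ takes values in $[0,1]$ and \emph{depends only
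on $q$ modulo $p^2$}. Summing such a product over $q$ is a sieve problem. The
primes outside $\cQ$ and the primes at which the Weyl sums cancel enter it in
the same way, through the mean of $f_p$. Thus there is no division into
ranges, no estimate for friable numbers, no sieve in progressions, and no
second moment except to prime moduli. We quote only the estimates of Chebyshev
and Mertens and the Erd\H os--Tur\'an inequality.

The closest earlier argument is that of Xi~\cite[Th.~2.1 and \S5]{xi}, who
found the order of magnitude of the first absolute moment of Kloosterman sums.
For the upper bound he views $2^{-\omega(q)}|\mathrm{Kl}(1,q)|$ as a product of
local densities and sieves it, using the beta sieve and the distribution of
$2^{\omega(q)}$ in progressions. The idea of sieving the local factors of an
exponential sum is therefore already in his paper. The passage from sifted
sets to weights in $[0,1]$ also underlies Hooley's ``neutralisers''
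(see~\cite[Lemma~2.1]{wilson}). Our contribution is to bring this idea to the
theorem of~\cite{ks}, and to carry it out with nothing more than periodicity
modulo $p^2$ and the expansion of one square.

\subsection*{Outline of the paper}
Section~\ref{sec-prelim} contains four short lemmas, which are combined in
Section~\ref{sec-proof} to prove Theorem~\ref{thm2}. Section~\ref{sec-remarks}
notes a consequence for other twisted multiplicative functions.

\section{Preliminaries}\label{sec-prelim}

Throughout, $p$ is a prime, $x$ is large in terms of $\alpha$ and $x_0$, and
$$
y=x^{1/6}\ge2,\qquad
\Pi=\prod_{\substack{p\le y\\ p\notin\cQ}}\Big(1-\frac1p\Big).
$$
Implied constants depend at most on $n$. We use Mertens' estimates
$$
\sum_{p\le t}\frac1p=\log\log t+O(1),\qquad
\prod_{p\le t}\Big(1-\frac1p\Big)^{-1}\asymp\log t\qquad(t\ge2),
$$
and Chebyshev's bound $\sum_{p\le t}\log p\ll t$, which shows that
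$\alpha\ll1$.

\subsection{The set $\cQ$}

The first lemma serves both to count $\cQ(x)$ and to finish the sieve. Its
proof, by complementation, is a standard device (compare~\cite[\S2]{gkm}).

\begin{lemma}\label{lem-sum}
Let $w$ be a multiplicative function supported on squarefree integers, with
$0\le w(p)\le1/p$ for $p\le y$. Then
$$
\sum_{d\le y}w(d)\gg\prod_{p\le y}(1-w(p))^{-1}.
$$
\end{lemma}

\begin{proof}
For squarefree $m$ we have $1/m=\sum_{d\mid m}w(d)\prod_{p\mid m/d}(1/p-w(p))$.
Since every positive integer is a square times a squarefree number, it follows
that
$$
\frac{\log y}{\zeta(2)}\le\sum_{m\le y}\frac{\mu(m)^2}m
\le\Big(\sum_{d\le y}w(d)\Big)\prod_{p\le y}\Big(1+\frac1p-w(p)\Big).
$$
The hypothesis $w(p)\le1/p$ gives $1+1/p-w(p)\le(1-w(p))/(1-1/p)$, so the last
product is $\ll(\log y)\prod_{p\le y}(1-w(p))$.
\end{proof}

\begin{lemma}\label{lem-Q}
We have $|\cQ(x)|\gg\alpha x\Pi$.
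\end{lemma}

\begin{proof}
As in~\cite[Lemma~3.1]{ks}, we count moduli with one large prime factor. The
products $dp$, with $d\in\cQ(y)$ squarefree, $p\in\cQ$ and $y<p\le x/d$, are
distinct elements of $\cQ(x)$. Since $x/d\ge x^{5/6}$, Assumption~\ref{ass}
provides for each $d$ at least
$$
\frac{\alpha x}{d\log x}-y\ge\frac{\alpha x}{2d\log x}
$$
choices of $p$. Apply Lemma~\ref{lem-sum} with $w(p)=1/p$ for $p\in\cQ$ and
$w(p)=0$ otherwise. This gives
$$
|\cQ(x)|\gg\frac{\alpha x}{\log x}\prod_{p\in\cQ(y)}\Big(1-\frac1p\Big)^{-1}
\gg\alpha x\Pi.\qedhere
$$
\end{proof}

\subsection{A sieve with weights}

Write $\Ee(f)$ for the mean of a periodic function $f$ on $\Zz$. The next proof
uses Selberg's square, written in terms of orthogonal functions
(see~\cite{selberg} for his sieve with prime power moduli).

\begin{lemma}\label{lem-sieve}
For each $p\le y$, let $f_p\colon\Zz\to[0,1]$ be periodic modulo $p^2$, with
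$f_p(q)=1$ whenever $p\nmid q$. Then, for an absolute constant $C$,
\begin{equation}\label{eq-sieve}
\sum_{1\le q\le x}\ \prod_{p\le y}f_p(q)\le Cx\prod_{p\le y}\Ee(f_p).
\end{equation}
\end{lemma}

\begin{proof}
Regard the finitely many values $f_p(a)$, for $p\le y$ and classes
$a\mods{p^2}$ divisible by $p$, as variables in $[0,1]$. Both sides
of~\eqref{eq-sieve} are affine in each variable separately. It is therefore
enough to prove~\eqref{eq-sieve} when every $f_p$ takes only the values $0$
and~$1$.

In that case, put $w(p)=1-\Ee(f_p)\in[0,1/p]$ and $\psi_p=f_p-\Ee(f_p)$. Then
$$
|\psi_p|\le1,\qquad \Ee(\psi_p)=0,\qquad
\Ee(\psi_p^2)=w(p)(1-w(p))\le w(p).
$$
For squarefree $d\le y$, let $w(d)=\prod_{p\mid d}w(p)$ and
$\psi_d=\prod_{p\mid d}\psi_p$, and set both equal to $0$ for other $d$. Let
$L=\sum_{d\le y}w(d)\ge1$, and let $S$ be the left side of~\eqref{eq-sieve}.
If $f_p(q)=1$ for all $p\le y$, then $\psi_d(q)=w(d)$ for all $d\le y$. Hence
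$$
L^2S\le\sum_{1\le q\le x}\Big(\sum_{d\le y}\psi_d(q)\Big)^2
=\sum_{d,d'\le y}\ \sum_{1\le q\le x}\psi_d(q)\psi_{d'}(q).
$$
The function $\psi_d\psi_{d'}$ is bounded by $1$ and has period
$(dd')^2\le y^4$, so the inner sum is at most $x\,\Ee(\psi_d\psi_{d'})+y^4$. By
the Chinese Remainder Theorem, this mean vanishes if $d\ne d'$ and is at most
$w(d)$ if $d=d'$. Thus $L^2S\le xL+y^6\le2xL$, and Lemma~\ref{lem-sum} yields
$S\le2x/L\ll x\prod_{p\le y}\Ee(f_p)$.
\end{proof}

\subsection{Weyl sums}

For $h\in\Zz^n$, and with $e(t)=e^{2\pi it}$, put
$$
W(h;q)=\frac1{\rho(q)}\sum_{a\in A_q}e\Big(\frac{h\cdot a}q\Big)
\quad\text{if }q\in\cQ,\qquad W(h;q)=0\quad\text{if }q\notin\cQ.
$$
The following two facts go back to Hooley~\cite{hooley}; see
also~\cite[Lemma~3.5]{ks}.

\begin{lemma}\label{lem-weyl}
\emph{(1)} For every $q\ge1$, with $\overline{q/\ell}$ denoting the inverse of
$q/\ell$ modulo the prime power $\ell$,
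$$
W(h;q)=\prod_{\ell\Vert q}W\big(\overline{q/\ell}\,h;\ell\big).
$$

\emph{(2)} If $p\in\cQ$ and $h\not\equiv0\mods p$, then
$$
\frac1p\sum_{t\mods p}|W(th;p)|\le\sqrt{\frac{\lambda(p)}{\rho(p)}}.
$$
\end{lemma}

\begin{proof}
(1) Both sides vanish if $q\notin\cQ$. Otherwise, identify $A_q$ with
$\prod_{\ell\Vert q}A_\ell$ and use
$$
\frac1q\equiv\sum_{\ell\Vert q}\frac{\overline{q/\ell}}{\ell}\mods1.
$$

(2) By orthogonality,
$$
\frac1p\sum_{t\mods p}|W(th;p)|^2
=\frac{|\{(a,b)\in A_p^2:\ h\cdot a\equiv h\cdot b\mods p\}|}{\rho(p)^2}
\le\frac{\lambda(p)}{\rho(p)},
$$
because for each $a$ the congruence confines $b$ to a hyperplane. Now apply the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Erd\H os--Tur\'an inequality}

Let $\|h\|=\max_i|h_i|$ and $M(h)=\prod_i\max(1,|h_i|)$. The
Erd\H os--Tur\'an--Koksma inequality~\cite[Th.~1.21]{dt}, applied to the points
$a/q$ with $a\in A_q$, states that for $q\in\cQ$ and every integer $H\ge1$,
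\begin{equation}\label{eq-et}
\disc(\Delta_q)\ll\frac1H+\sum_{0<\|h\|\le H}\frac{|W(h;q)|}{M(h)}.
\end{equation}
(It is usually stated for half-open boxes. The right side is unchanged when
the points are translated, and our boxes are decreasing limits of translates
of half-open ones.)

\section{Proof of Theorem~\ref{thm2}}\label{sec-proof}

Let $H\ge2$ be an integer, and fix $h\in\Zz^n$ with $0<\|h\|\le H$. For
$p\le y$ and $q\in\Zz$, define
$$
f_p(q)=\begin{cases}
|W(\overline{m}h;p)|&\text{if }q=pm\text{ with }p\nmid m,\\
1&\text{otherwise,}
\end{cases}
$$
where $m\overline m\equiv1\mods p$. The class of $q$ modulo $p^2$ determines
which case occurs, and in the first case it determines $m$ modulo $p$. So the
functions $f_p$ satisfy the hypotheses of Lemma~\ref{lem-sieve}. Every factor
in Lemma~\ref{lem-weyl}\,(1) has absolute value at most $1$. Keeping only
those for which $\ell$ is a prime $\le y$, we find that
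\begin{equation}\label{eq-main}
\sum_{q\in\cQ(x)}|W(h;q)|\le\sum_{1\le q\le x}\ \prod_{p\le y}f_p(q)
\ll x\prod_{p\le y}\Ee(f_p).
\end{equation}

It remains to bound the means
$$
\Ee(f_p)=1-\frac1{p^2}\sum_{t=1}^{p-1}\big(1-|W(th;p)|\big).
$$
If $p\notin\cQ$, the Weyl sums vanish, and
$$
\Ee(f_p)=1-\frac1p+\frac1{p^2}\le\Big(1-\frac1p\Big)\Big(1+\frac2{p^2}\Big).
$$
If $p\in\cQ$, we may include the term $t=0$, since $W(0;p)=1$. If moreover
$p>H$, then $h\not\equiv0\mods p$, and Lemma~\ref{lem-weyl}\,(2) gives
$$
\Ee(f_p)\le1-\Big(1-\sqrt{\frac{\lambda(p)}{\rho(p)}}\,\Big)\frac1p.
$$
For the other primes we use $\Ee(f_p)\le1$. Since $1-u\le e^{-u}$, these
bounds and Mertens' estimate give
$$
\prod_{p\le y}\Ee(f_p)\ll\Pi\exp\Big(-R+\sum_{p\le H}\frac1p
+\sum_{y<p\le x}\frac1p\Big)\ll\Pi e^{-R}\log H.
$$
Inserting this in~\eqref{eq-main} and using Lemma~\ref{lem-Q}, we obtain
$$
\frac1{|\cQ(x)|}\sum_{q\in\cQ(x)}|W(h;q)|\ll\frac1\alpha e^{-R}\log H.
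$$

Now average~\eqref{eq-et} over $q\in\cQ(x)$. As
$\sum_{\|h\|\le H}1/M(h)\ll(\log H)^n$, the result is
$$
\frac1{|\cQ(x)|}\sum_{q\in\cQ(x)}\disc(\Delta_q)
\ll\frac1H+\frac1\alpha e^{-R}(\log H)^{n+1}.
$$
The choice $H=\lfloor e^R\rfloor+1$, together with $\alpha\ll1$, proves the
first bound of the theorem. Finally $R\ge P/2$, because $1-\sqrt u\ge(1-u)/2$
for $0\le u\le1$. Hence $(1+R)^{n+1}e^{-R}\ll e^{-2R/3}\le e^{-P/3}$, which is
the second bound. \qed

\section{A remark on exponential sums}\label{sec-remarks}

The step~\eqref{eq-main} applies to any twisted multiplicative function that
is bounded by $1$ at the primes. Suppose that $|V(t;p)|\le1$ for all reduced
classes $t\mods p$, and put $g(p)=p^{-1}\sum_{t=1}^{p-1}|V(t;p)|$. Define
$V(a;q)=\prod_{p\mid q}V(a\,\overline{q/p};p)$ if $q$ is squarefree and coprime
to $a$, and $V(a;q)=0$ otherwise. The corresponding functions $f_p$ satisfy
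$\Ee(f_p)\le1-1/p+g(p)/p+1/p^2$. Lemma~\ref{lem-sieve} then gives, uniformly
in $a$,
$$
\sum_{q\le x}|V(a;q)|\ll\frac x{\log x}\prod_{p\le x}\Big(1+\frac{g(p)}p\Big).
$$
This is the case $M=1$ of~\cite[Th.~1.3]{ks2}, without the factor $\log\log x$
that appears there. The analogous sharp bound for Kloosterman sums, where
$M=2$, is the upper bound of Xi~\cite{xi} mentioned in the introduction.

\end{document}
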